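\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fourth-order Schr\"odinger equations on waveguides]{Scattering in the full range, and solitary waves, for defocusing fourth-order Schr\"odinger equations on waveguide manifolds}
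\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing fourth-order Schr\"odinger equation (4NLS) on $\R^d\times\M$, where $\M$ is a closed Riemannian manifold of dimension $n$. For every $d\ge2$ we prove global well-posedness, uniform spacetime bounds and scattering in $H^2$ for all powers from the mass-critical one to the energy-critical one, both included. This covers the doubly critical case $n=4$. We then show that the statement is false for $d=1$: for every $p\ge8$ there is a closed three-manifold for which the defocusing equation has an exponentially localized solitary wave. The first result extends a theorem of Yu, Yue and Zhao, which requires $d\ge5$ and $n\le3$ and excludes both endpoints.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}
Let $\M$ be a closed connected Riemannian manifold of dimension $n\ge1$, for example a flat torus $\T^n$, and put $D=d+n$. With $\Delta=\Delta_x+\Delta_y$ the Laplacian of $\R^d_x\times\M_y$, we consider
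\begin{equation}\label{eq}
(i\partial_t+\Delta^2)u+|u|^pu=0,\qquad u(0)=u_0\in H^2(\R^d\times\M).
\end{equation}
The flow conserves
\[
\text{Mass: }\int|u|^2,\qquad\qquad \text{Energy: }E(u)=\int\frac12|\Delta u|^2+\frac1{p+2}|u|^{p+2}.
\]
Very wide solutions see only $\R^d$, and very concentrated ones see $\R^D$. The two scalings single out the range
\begin{equation}\label{range}
\frac8d\le p<\infty,\qquad (D-4)p\le8,
\end{equation}
which is nonempty exactly when $n\le4$. Our first result covers all of it.

\begin{theorem}\label{main}
Let $d\ge2$ and assume \eqref{range}. For every $u_0\in H^2(\R^d\times\M)$, problem \eqref{eq} has a global solution $u\in C(\R;H^2)$. It is unique among solutions lying locally in the Strichartz space $S$ of Section \ref{sec:est}, and $\|u\|_{S(\R)}\le C(\|u_0\|_{H^2})$. Moreover there are $f^\pm\in H^2$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta^2}f^\pm\|_{H^2(\R^d\times\M)}=0 .
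\]
\end{theorem}

\begin{remark}
Yu, Yue and Zhao \cite{YYZ} obtained scattering for $d\ge5$, $n\le3$ and $\frac8d<p<\frac8{D-4}$. They listed the two endpoints and the case $n=4$ as open. In their range uniqueness holds in all of $C(\R;H^2)$; see Remark \ref{uncond}.
\end{remark}

\begin{remark}
Theorem \ref{main} includes the cubic equation on $\R^4\times\T^n$ and the quintic equation on $\R^2\times\T^n$ for $1\le n\le4$. For $n=4$ these equations are mass-critical and energy-critical at once.
\end{remark}

On $\R$ itself, scattering is known for all $p>8$ \cite{PX}. One might therefore expect Theorem \ref{main} to hold for $d=1$ as well. It does not.

\begin{theorem}\label{main2}
For every $p\ge8$ there are a closed connected Riemannian three-manifold $\M$, a one-parameter group of isometries $\Psi_t$ of $\M$, a number $\omega\in\R$ and a nonzero $Q\in H^4(\R\times\M)$, decaying exponentially in $x$, such that
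\[
u(t,x,y)=e^{i\omega t}\,Q(x+8t,\Psi_ty)
\]
solves \eqref{eq} with $d=1$. This solution does not scatter.
\end{theorem}

\begin{remark}
For $d=1$ and $n=3$, condition \eqref{range} reads $p\ge8$. Thus scattering holds for all closed $\M$ and all $p$ in \eqref{range} if and only if $d\ge2$. The manifold in Theorem \ref{main2} is not a flat torus, and we do not decide the case of $\R\times\T^n$.
\end{remark}

\subsection{Background}
Fourth-order dispersion was introduced into the nonlinear Schr\"odinger equation (NLS) to study the stability of solitons; see Karpman--Shagalov \cite{KS}. For the defocusing 4NLS on Euclidean space without symmetry, energy-critical scattering is due to Pausader \cite{P1} in dimension $8$ and to Miao--Xu--Zhao \cite{MXZ} in dimensions at least $9$. Pausader--Shao \cite{PS} treated the mass-critical equation for $d\ge5$, and Pausader--Xia \cite{PX} the powers $p>8/d$ for $d\le4$.

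On waveguides, Tzvetkov--Visciglia \cite{TV1,TV2} introduced Strichartz estimates with values in $L^2(\M)$ and proved subcritical scattering for NLS. The paper \cite{YYZ} carries this scheme over to 4NLS by means of an interaction Morawetz estimate, which is where $d\ge5$ is needed. For critical NLS, the role of Euclidean limits at small and large scales was identified by Ionescu--Pausader \cite{IP} and Hani--Pausader \cite{HP}.

We use no interaction Morawetz estimate. The proof of Theorem \ref{main} follows the compactness and rigidity method of Kenig--Merle \cite{KM}, with weak limits in place of a nonlinear profile decomposition. Rigidity comes from a virial estimate transverse to the path of the solution. This is a variant of Pausader's virial identity orthogonal to the momentum \cite{P2}, which is also used in \cite{PS} and, for the focusing equation, in \cite{IKN}.

At the endpoints we need both Euclidean critical problems in dimensions below those of \cite{P1,MXZ,PS}, so we prove what is required. There we use the double Duhamel argument of \cite{CKSTT,KV}, and Dodson's ideas of long-time Strichartz estimates and of a slowly varying virial radius \cite{D1,D2}.

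The wave of Theorem \ref{main2} is an embedded soliton in the sense of \cite{CMYK}: its frequency lies in the continuous spectrum, and its radiation has to be cancelled exactly. We do this by tuning the low spectrum of $\M$. The tool is Colin de Verdi\`ere's approximation of graphs by surfaces \cite{CdV}, to which we add a flat connection.

\subsection{Organization of the rest of this paper}
Sections \ref{sec:est}, \ref{sec:lwp} and \ref{sec:mor} contain the linear estimates, the local theory and the Morawetz estimates. Section \ref{sec:cc} proves Theorem \ref{main}, assuming a Euclidean statement which is needed only at the endpoints and is proved in Section \ref{sec:euc}. Section \ref{sec:one} proves Theorem \ref{main2} and can be read separately. Section \ref{sec:rem} lists the remaining questions.

\subsection{Notations}
We write $U(t)=e^{it\Delta^2}$, $F(u)=|u|^pu$, $r=p+2$, $\la f,g\ra=\int f\bar g$ and $\la x\ra=(1+|x|^2)^{1/2}$. Points are $z=(x,y)$. The operators $P_N,P_{\le N},P_{>N}$, $N\in2^\Z$, are smooth Littlewood--Paley projections for $\sqrt{-\Delta}$. When a cutoff $K$ is understood, $u_l=P_{\le K}u$ and $u_h=P_{>K}u$. We pass to subsequences without comment.

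\section{Useful estimates and admissible exponents}\label{sec:est}

Until the end of Section \ref{sec:euc} we assume $d\ge2$ and \eqref{range}. We study the equation in three settings at once:
\begin{itemize}
\item[(W)] on $\R^d\times\M$, with $\|f\|_H^2=\|f\|_2^2+\|\Delta f\|_2^2$;
\item[(E)] if $(D-4)p=8$, on $\R^d\times\R^n$, with $H=\dot H^2$;
\item[(M)] if $dp=8$, on $\R^d$, with $H=L^2$.
\end{itemize}
Put $(\kappa,b)=(0,2p+2)$, except when $(d,n)=(2,4)$. In that case $p=4$ and we put $(\kappa,b)=(1,20)$. Define
\[
\theta_0=\frac{dp}{4r},\qquad\theta_1=\theta_0+\frac{np}{4b},\qquad q_i=\frac p{1-\theta_i},\qquad\text{so that}\quad\frac4{q_0}+\frac dr=\frac4{q_1}+\frac dr+\frac nb=\frac4p .
\]

\begin{lemma}\label{index}
We have $\frac2r\le\theta_0<\theta_1<\min(1,2\theta_0)$, and hence $r\le q_0<q_1<\infty$.
\end{lemma}
\begin{proof}
The first inequality is $dp\ge8$. Since $b>r$, we have $\theta_1<\frac{Dp}{4r}\le1$. Finally, $\theta_1<2\theta_0$ means $nr<db$. This is clear for $n\le d$. It also holds for the remaining pairs $(d,n)=(2,3),(3,4),(2,4)$, where $p\ge4$, $p=\frac83$ and $p=4$ respectively.
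\end{proof}

Let $Y=L^r_xL^b_y$ and $\mathcal N=L^{r'}_xH^\kappa_y$. Let $\tilde Y=Y$ if $\kappa=0$, and $\tilde Y=L^r_xW^{1,10/3}_y\subset Y$ if $\kappa=1$. In (E) the Sobolev spaces are homogeneous. In (M) there is no variable $y$ and we take $\kappa=0$. Set
\[
\|u\|_{Z(I)}=\max_i\|u\|_{L^{q_i}(I;Y)},\qquad\|u\|_{S(I)}=\max_i\|u\|_{L^{q_i}(I;\tilde Y)},
\]
where $i\in\{0,1\}$ in (W), $i=1$ in (E) and $i=0$ in (M). In (M), $Z=S=L^r_{t,x}$.

Let $[N]$ be $\la N\ra$, $N$, $1$ in (W), (E), (M) respectively. Put $\mu_N=N^{\frac d2-\frac4p}\la N\ra^{\frac n2-2}$ in (W), and $\mu_N=1$ otherwise. By \eqref{range}, $\mu_N\lesssim1$.

\begin{lemma}[Dispersive and Strichartz estimates]\label{lin}
Let $2\le m\le\infty$, $2<q\le\infty$ and $\frac2q\le\frac d2-\frac dm$. Then
\begin{align}
\|P_NU(t)f\|_{L^m_xL^2_y}&\lesssim\big(N^d\la N^4t\ra^{-d/2}\big)^{1-2/m}\|f\|_{L^{m'}_xL^2_y},\label{disp}\\
\|P_NU(t)f\|_{L^q_tL^m_xL^2_y}&\lesssim N^{\frac d2-\frac dm-\frac4q}\|f\|_2,\label{str}\\
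\|U(t)f\|_{\tilde Y}&\lesssim\textstyle\sum_i|t|^{-\theta_i}\|f\|_{\mathcal N},\label{dispY}\\
\|U(t)f\|_{S(\R)}&\lesssim\big\|\mu_N\|P_Nf\|_H\big\|_{\ell^{q_0}_N}\lesssim\|f\|_H.\label{strS}
\end{align}
\end{lemma}
\begin{proof}
As in \cite{TV1}, diagonalize $-\Delta_y$, with spectral parameter $\lambda\ge0$. On the support of $P_N$ we have $|\xi|^2+\lambda\sim N^2$, and the Hessian of $(|\xi|^2+\lambda)^2$ is at least $4(|\xi|^2+\lambda)$. After rescaling $\xi$ by $N$, stationary phase gives the kernel bound $N^d\la N^4t\ra^{-d/2}$ uniformly in $\lambda$. Interpolation gives \eqref{disp}, and $TT^*$ gives \eqref{str}.

We have $\frac n2-\frac nb=\kappa+\frac{np}b$. Sobolev embedding in $y$ therefore gives
\[
\|P_Nf\|_{\tilde Y}\lesssim[N]^{4(\theta_1-\theta_0)}\|P_Nf\|_{L^r_xH^\kappa_y}\lesssim[N]^{\frac n2-\frac nb}\|P_Nf\|_{L^r_xL^2_y}.
\]
So the operator norm in \eqref{dispY} is at most $C\sum_N[N]^{4(\theta_1-\theta_0)}N^{4\theta_0}\la N^4t\ra^{-2\theta_0}$. This proves \eqref{dispY}, since $\theta_1<2\theta_0$.

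By \eqref{str}, $\|P_NUf\|_{L^q\tilde Y}\lesssim N^{\frac d2-\frac dr-\frac4q}[N]^{\frac n2-\frac nb}\|P_Nf\|_2$ for all $q$ near $q_i$. Sum over $N\le1$ and over $N>1$ separately. Real interpolation in $q$ improves each weighted $\ell^1$ sum to an $\ell^{q_i}$ sum, which gives \eqref{strS}.
\end{proof}

\begin{lemma}[Inverse Strichartz estimate]\label{inv}
Suppose $\|f\|_H\le A$ and $\|Uf\|_{Z(I)}\ge\eta$. Then there are $t\in I$, $z$ and $N$ such that, with $c=c(A,\eta)>0$,
\[
N^{-4/p}\big|e^{\Delta/N^2}U(t)f(z)\big|\ge c,\qquad N^4|I|\ge c,\qquad\mu_N\ge c .
\]
\end{lemma}
\begin{proof}
By \eqref{strS}, the frequencies with $\|P_Nf\|_H\le\eps$ contribute $O_A(\eps^{1-2/q_0})$. There are $O(A^2\eps^{-2})$ others. Hence $\|P_NUf\|_{Z(I)}\ge c$ for some $N$. Then $\mu_N\ge c$, and \eqref{str} with $q=\infty$ gives $N^4|I|\ge c$.

Now multiply the exponents $q_i,r,b$ by $1-\sigma$, with $\sigma$ small, and interpolate with $L^\infty$. By \eqref{str} and Bernstein's inequality in $y$,
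\[
\|P_NUf\|_{Z(I)}\lesssim A^{1-\sigma}\big(N^{-4/p}\|P_NUf\|_{L^\infty(I;L^\infty)}\big)^\sigma .
\]
It remains to recall that $P_Ne^{-\Delta/N^2}$ is bounded on $L^\infty$, uniformly in $N$.
\end{proof}

\section{Well-posedness theory}\label{sec:lwp}

Let $\mathcal Du(t)=i\int_{t_0}^tU(t-s)F(u(s))\,ds$. A \emph{solution} is a function $u\in C(I;H)$, locally in $S$, with $u=U(t-t_0)u(t_0)+\mathcal Du$. Put $\LL(f)=\|f\|_H^2+\frac2r\|f\|_r^r$ in (W) and (E), and $\LL(f)=\|f\|_2^2$ in (M). Each term of $\LL$ is weakly lower semicontinuous. Therefore
\begin{equation}\label{ws}
f_k\rightharpoonup f\text{ in }H\quad\text{and}\quad\limsup\LL(f_k)\le\LL(f)\qquad\Longrightarrow\qquad f_k\to f\text{ in }H .
\end{equation}

\begin{proposition}\label{lwp}
The following hold in each setting.
\begin{enumerate}
\item[(i)] Every $u(t_0)\in H$ gives a unique maximal solution, and $\LL$ is conserved. Data in $H^2$ give solutions in $C(I;H^2)$ with conserved mass and energy.
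\item[(ii)] For each $L$ there is $\eta>0$ with the following property. Let $\LL(u)\le L$ and $t_0\in I$. If one of $\|U(t-t_0)u(t_0)\|_{Z(I)}$ and $\|u\|_{Z(I)}$ is at most $\eta$, then $u$ exists on $I$, the two norms agree within a factor $2$, and $\|u\|_{S(I)}\lesssim\sqrt L$.
\item[(iii)] If the $Z$ norm of $u$ is finite up to its maximal forward time, then that time is $+\infty$, and $U(-t)u(t)\to u^+$ in $H$ with $\|u^+\|_H^2=\LL(u)$. The same holds backward in time, with a limit $u^-$.
\item[(iv)] If $\|u\|_{Z(I)}<\infty$ and $u_k(t_0)\to u(t_0)$ in $H$, then $u_k$ exists on $I$ for large $k$. It converges to $u$ in $S(I)$, and in $H$ locally uniformly in time.
\end{enumerate}
\end{proposition}
\begin{proof}
By H\"older's inequality, $\|F(u)\|_{\mathcal N}\lesssim\|u\|_Y^p\|u\|_{\tilde Y}$. Since $\frac p{q_i}=1-\theta_i$ and $\frac1{q_j}<\theta_i$, the Hardy--Littlewood--Sobolev inequality gives $\||t|^{-\theta_i}*(g^ph)\|_{q_j}\lesssim\|g\|_{q_i}^p\|h\|_{q_j}$. Recall that $F$ is a polynomial when $\kappa=1$. From \eqref{dispY} we obtain
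\begin{align*}
\|\mathcal Du\|_S&\lesssim\|u\|_Z^{p+1-\kappa}\|u\|_S^\kappa,\\
\|\mathcal Du-\mathcal Dv\|_S&\lesssim(\|u\|_Z+\|v\|_Z)^{p-\kappa}(\|u\|_S+\|v\|_S)^\kappa\|u-v\|_S .
\end{align*}
The contraction principle now gives existence, uniqueness among functions locally in $S$, and the bounds in (ii).

To recover regularity we regularize, as in \cite{GV}. Let $J_k=e^{\Delta/k}$, and let $u^k$ solve the equation with nonlinearity $J_kF(J_ku^k)$ and the same data. This nonlinearity is locally Lipschitz on $H$. The flow conserves $\LL$ with $\|J_ku^k\|_r$ in the potential term. The operators $J_k$ tend strongly to the identity on $Y$, $\tilde Y$ and $\mathcal N$. So the estimates above give $u^k\to u$ in $S(I)$ on intervals as in (ii).

By Duhamel's formula $u^k(t)\rightharpoonup u(t)$ in $H$, whence $\LL(u(t))\le\LL(u(t_0))$. Exchanging $t$ and $t_0$ gives equality. As in \eqref{ws}, it follows that $u\in C(I;H)$ and $u^k(t)\to u(t)$ in $H$. For $H^2$ data the same argument applies to the mass and the energy. This proves (i) and (ii). Statement (iv) follows by subdividing $I$ and using \eqref{ws}.

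In (iii), statement (ii) allows us to continue $u$ past any finite time. By \eqref{dispY}, $U(-t)u(t)$ has a weak limit $u^+$. Let $v_T$ be the solution with $v_T(T)=U(T)u^+$. For $T_0$ large, the difference estimate gives
\[
\|v_T-u\|_{S([T_0,\infty))}\lesssim\|u\|_{S([T,\infty))}^{p+1}\to0\qquad(T\to\infty).
\]
In (W) and (E), $\|U(T)u^+\|_r\to0$ by \eqref{disp} and density. Hence
\[
\LL(u)\le\liminf\LL(v_T)=\|u^+\|_H^2\le\liminf\|u(t)\|_H^2\le\limsup\|u(t)\|_H^2\le\LL(u),
\]
and the convergence is strong.
\end{proof}

\begin{remark}\label{uncond}
Suppose $n<d$ and $(D-4)p<8$, and let $\theta=\frac{Dp}{4r}$. Then $\theta<\min(1,2\theta_0)$. Summing \eqref{disp} with Bernstein's inequality in $y$ gives $\|U(t)\|_{L^{r'}\to L^r}\lesssim|t|^{-\theta}$ for $|t|\le1$ on $\R^d\times\M$. Since $H^2\subset L^r$, uniqueness then holds in $C(I;H^2)$.
\end{remark}

\section{Morawetz estimates}\label{sec:mor}

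In this section $x$ denotes all the Euclidean variables, so that $x\in\R^D$ in (E). Let $a(x)$ be smooth and real, with bounded derivatives of every positive order. Subscripts denote derivatives, and repeated indices are summed. Put $\Gamma=\nabla a\cdot\nabla+\frac12\Delta a$ and
\[
V(w)=\im\la w,\Gamma w\ra,\qquad
\mathcal Q(w)=\int4a_{jk}\nabla w_j\cdot\nabla\bar w_k-2\Delta a_{jk}w_j\bar w_k-\Delta^2a\,|\nabla w|^2+\tfrac12\Delta^3a\,|w|^2,
\]
where $\nabla$ is the full gradient. Since $[\Delta,\Gamma]=2\partial_ja_{jk}\partial_k+\frac12\Delta^2a$, integration by parts gives $\mathcal Q(w)=2\re\la\Delta^2w,\Gamma w\ra$. Thus, if $w\in C_tH^2$ and $(i\partial_t+\Delta^2)w+G=0$ with $G\in L^1_tL^2$, then
\begin{equation}\label{virlin}
\tfrac d{dt}V(w)=\mathcal Q(w)+2\re\la G,\Gamma w\ra .
\end{equation}
For $H^2$ solutions we claim that
\begin{equation}\label{vir}
\frac d{dt}V(u)=\mathcal Q(u)+\frac pr\int\Delta a\,|u|^r .
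\end{equation}
Indeed, apply \eqref{virlin} to the approximations $u^k$ of Section \ref{sec:lwp}. The last term equals
\[
\frac pr\int\Delta a\,|J_ku^k|^r+2\re\la F(J_ku^k),[J_k,\Gamma]u^k\ra .
\]
By Friedrichs' commutator lemma, $[J_k,\Gamma]\to0$ strongly on $L^r$. Since $u^k(t)\to u(t)$ in $H^2$, \eqref{vir} follows.

In (E), a solution with data in $\dot H^s\cap\dot H^2$, $0\le s\le2$, is a locally uniform limit in that space of $H^2$ solutions. This follows from Proposition \ref{lwp}(iv) and the bound $P_{\le1}:L^{r'}\to L^2$ applied to the Duhamel term. We use this approximation whenever the mass is infinite.

The next estimate is where two Euclidean directions are essential.

\begin{proposition}[Morawetz estimate along Lipschitz paths]\label{tube}
Let $B\ge1$. Let $0\le s<\frac12$ in \textup{(E)}, and $s=0$ otherwise. Suppose $u$ is a solution on $[0,T]$, $T\ge4$, with $\|u(t)\|_{\dot H^s\cap\dot H^2}\le B$, and let $x(t)$ be $B$-Lipschitz. Then
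\[
\int_0^T\int_{|x-x(t)|\le B}|u|^r\lesssim_{B,s}T(\log T)^{-1/4}.
\]
\end{proposition}
\begin{proof}
Take $a=R^2\la x_1/R\ra$ with $R\ge1$. Then $a''\ge0$, and $a''\gtrsim1$ for $|x_1|\le R$. Indicators of half-lines are multipliers on $\dot H^s(\R)$, so $|V(u)|\lesssim R\|u\|_{\dot H^s}\|u\|_{\dot H^{1-s}}\lesssim R$. Also $|a^{(4)}|\lesssim R^{-2}$ and $|a^{(6)}|\lesssim R^{-3}|x_1|^{-2s}$, so Hardy's inequality gives $\mathcal Q(u)\ge-CR^{-2}$. By \eqref{vir}, for every interval $I$ and every slab $\Sigma$ of half-width $R$,
\begin{equation}\label{slab}
\int_I\int_{x\in\Sigma}|u|^r\lesssim R+|I|R^{-2}.
\end{equation}

Let $m$ be the largest integer with $2^{m^2}\le\sqrt T$. Let $v_j$ be the step function obtained by averaging $\dot x$ over the dyadic subintervals of $[0,T]$ of length $2^{-jm}T$. The differences $v_{j+1}-v_j$ are orthogonal in $L^2$. So for some $j<m$ we have $\|v_{j+1}-v_j\|_{L^1}\le BTm^{-1/2}$.

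On each dyadic interval $I$ of length $2^{-jm}T$, the ball $|x-x(t)|\le B$ stays within
\[
R_I=\int_I|v_{j+1}-v_j|+2B2^{-m}|I|+B
\]
of a fixed line. Since $d\ge2$, this line lies in a hyperplane. Now sum \eqref{slab} over $I$, using $\sum_IR_I\lesssim Tm^{-1/2}$ and $R_I\ge\sqrt T$.
\end{proof}

We also need positivity for the classical Morawetz weight; compare \cite{LS}.

\begin{lemma}\label{LSlem}
On $\R^D$, $D\ge5$, let $a=|\cdot|*\varphi$ with $0\le\varphi\in C_c^\infty$. Then $\mathcal Q\ge0$.
\end{lemma}
\begin{proof}
By averaging translates it suffices to treat $a=|x|$ and Schwartz functions $w$. The distribution $\Delta^3a$ equals $3(D-1)(D-3)(D-5)|x|^{-5}$ for $D>5$, and a positive multiple of $\delta_0$ for $D=5$.

Let $e=x/|x|$. For fixed $|x|$, regard $W=\nabla w$ as a $\C^D$-valued function of $e\in\mathbb S^{D-1}$. The other three terms of the integrand equal $|x|^{-3}$ times
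\[
4|\nabla_{\mathbb S}W|^2+(D-1)^2|W|^2-6(D-1)|e\cdot W|^2 .
\]
On integration over the sphere the odd and even parts of $W$ decouple. For the odd part the spectral gap is $D-1$, and $4+(D-1)\ge6$. Write the even part as its mean $W_0$ plus a remainder $W_1$, for which the gap is $2D$. Then $\int|e\cdot W|^2\le\frac2D\int|W_0|^2+2\int|W_1|^2$. We conclude from $D-1\ge\frac{12}D$ and $8D+(D-1)^2\ge12(D-1)$.
\end{proof}

\section{Compactness and scattering}\label{sec:cc}

This section proves Theorem \ref{main} from the following statement, whose proof is in Section \ref{sec:euc}.

\begin{proposition}\label{euc}
In \textup{(E)} and \textup{(M)}, every maximal solution has finite $Z$ norm.
\end{proposition}

\subsection{Step 1: Weak limits}
A \emph{frame} is a sequence $(t_k,z_k,N_k)$ with $\inf_k\mu_{N_k}>0$. In (E) and (M) put $R_kf=N_k^{-4/p}f(z_k+\cdot/N_k)$; the \emph{limit setting} is the original one. In (W), write $z_k=(x_k,y_k)$ with $y_k$ convergent. There are three cases.
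\begin{itemize}
\item $N_k$ is constant. Put $R_kf=f(x_k+x,y)$. The limit setting is (W), and we do not rescale time.
\item $N_k\to\infty$, which forces $(D-4)p=8$. Put $R_kf=N_k^{-4/p}f(x_k+x/N_k,\exp_{y_k}(y/N_k))$. The limit setting is (E).
\item $N_k\to0$, which forces $dp=8$. Let $R_kf$ be the mean over $\M$ of $N_k^{-4/p}f(x_k+x/N_k,\cdot)$. The limit setting is (M).
\end{itemize}
We say that $u_k\to v$ \emph{in the frame} if $R_ku_k(t_k+N_k^{-4}t)\to v(t)$ in distributions, locally uniformly in $t$. Two frames are \emph{equivalent} or \emph{orthogonal} according as
\[
|\log(N_k/N_k')|+N_k^4|t_k-t_k'|+N_k\operatorname{dist}(z_k,z_k')
\]
stays bounded or tends to infinity. Limits in equivalent frames differ by a symmetry of the limit setting that preserves $Z$.

\begin{lemma}\label{frames}
\textup{(a)} Let $f_k$ be bounded in $H$. In each frame, $U(t)f_k$ converges to a free solution $w$ of the limit setting. The number $N_k^{-4/p}e^{\Delta/N_k^2}U(t_k)f_k(z_k)$ converges to the corresponding heat average of $w(0)$. For pairwise orthogonal frames, $\sum_j\|w^j(0)\|_H^2\lesssim\sup_k\|f_k\|_H^2$.

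\textup{(b)} Let $u_k$ be solutions on $I_k=[a_k,b_k]\ni t_k$, bounded in $H$ and in $Z(I_k)$. Suppose the rescaled intervals tend to an interval with endpoints $\alpha<\beta$. Then $u_k$ converges in the frame to a solution $v$ of the limit setting, with finite $Z$ norm on that interval. Moreover $U(t-a_k)u_k(a_k)$ converges in the frame to $U(t-\alpha)v(\alpha)$ if $\alpha>-\infty$, and to $U(t)v^-$ if $\alpha=-\infty$.
\end{lemma}
\begin{proof}
(a) The rescaled functions are locally bounded in the limit space $H$, and the equation makes them weakly equicontinuous in time. At small scales the rescaled metrics converge smoothly on compact sets. At large scales the mean over $\M$ commutes with $\Delta$. So the limit solves the free equation. The heat averages converge by the Gaussian bounds and the short-time, respectively long-time, asymptotics of the heat kernel of $\M$.

For $\phi\in C_c^\infty$ on the limit space, let $T_k\phi$ be obtained by undoing the rescaling; it is constant in $y$ in the large-scale case. If $g_k$ is bounded in $H$ and $R_kg_k\to g$, then $\la g_k,T_k\phi\ra_H\to c\la g,\phi\ra_H$, with $c=1$ or $c=\operatorname{vol}\M$. By Bessel's inequality it suffices to prove
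\[
\la U(t_k'-t_k)T_k\phi,T_k'\psi\ra_H\to0
\]
for orthogonal frames and $\psi$ in a dense set. There are three cases.

If $N_k/N_k'\to0$, take $\psi=\Delta\tilde\psi$ and move $\Delta$ to the other side. This gains $(N_k/N_k')^2$. The case $N_k/N'_k\to\infty$ is symmetric.

If $N_k\sim N_k'$ and $N_k^4|t_k-t_k'|\to\infty$, use $\|U(t)\|_{L^1_xL^2_y\to L^\infty_xL^2_y}\lesssim|t|^{-d/4}$, which follows from \eqref{disp}.

Otherwise the rescaled time difference converges and the centres separate. The limit of $U(t-t_k)T_k\phi$ in the second frame is then a free solution vanishing at one time, so it is zero.

(b) By Proposition \ref{lwp}(ii), $u_k$ is bounded in $S(I_k)$. The rescaling preserves, up to constants, the component of this norm that belongs to the limit setting. In particular the rescaled functions, taken without averaging in $y$, are bounded in $L^r_{\rm loc}$ in spacetime.

We claim that they converge in $L^1_{\rm loc}$. If the limit setting is (W) or (E), this follows from Rellich's theorem and weak equicontinuity. If it is (M), consider $P_{>KN_k}u_k$. After rescaling, it is $O(K^{-c})$ in $L^1_{t,\rm loc}L^r_xL^2_y$. For the free part this is \eqref{str} with $q$ slightly below $r$. For the Duhamel part it follows from \eqref{disp} and $\int_0^TK^{4\theta_0}\la K^4t\ra^{-2\theta_0}dt\lesssim_TK^{-c}$. The remaining part is uniformly smooth in $x$, and independent of $y$ for large $k$. This proves the claim.

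Hence the nonlinearity passes to the limit. The limit lies in $L^\infty_tH\cap S$ and satisfies Duhamel's formula, so by uniqueness it is a solution.

The last assertion follows from (a) when $\alpha$ is finite. If $\alpha=-\infty$, put $s_k=t_k-TN_k^{-4}$. By \eqref{dispY} and H\"older's inequality, for each index $j$ of the setting,
\[
\|U(t_k-s_k)u_k(s_k)-U(t_k-a_k)u_k(a_k)\|_Y\lesssim(TN_k^{-4})^{-1/q_j}\|u_k\|_{S(I_k)}^{p+1}.
\]
Choose $j$ as in the limit setting and apply $R_k$. Then $U(T)v(-T)$ differs from $\lim R_kU(t_k-a_k)u_k(a_k)$ by $O(T^{-1/q_j})$ in $Y$. Let $T\to\infty$.
\end{proof}

\begin{proposition}\label{limit}
Let $u_k$ be solutions on $[0,T_k]$ with $\LL(u_k)\le L$ and $\|u_k\|_{Z([0,T_k])}\to\infty$. Then, in some frame with $t_k\ge0$, $u_k$ converges near $t=0$ to a solution $v$ whose forward $Z$ norm is infinite. The convergence holds back to the time $-\lim N_k^4t_k$, and $v$ has finite $Z$ norm between that time and $0$.
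\end{proposition}
\begin{proof}
Choose $0=a_k^0<a_k^1<\cdots$ so that $u_k$ has $Z$ norm $\eta$ on each $I_k^j=[a_k^j,a_k^{j+1}]$. Each $a^j_k$ is defined for large $k$. Let $w_k^j=U(t-a_k^j)u_k(a_k^j)$. By Proposition \ref{lwp}(ii), Lemma \ref{inv} applies to $w^j_k$ on $I_k^j$ and gives a frame $\mathcal O_j$. After a diagonal extraction, any two of these frames are equivalent or orthogonal.

Let $v^j$ and $w^j$ be the limits of $u_k$ and $w^j_k$ in $\mathcal O_j$, and let $I^j$ be the limit of the rescaled $I^j_k$. Below, $c>0$ does not depend on $j$. We have $|I^j|\ge c$. The heat average of $w^j$ has size at least $c$ at time $0$, and it is uniformly Lipschitz in time. Hence
\begin{equation}\label{bubble}
\|w^j(0)\|_H\ge c,\qquad\|w^j\|_{Z(I^j)}\ge c .
\end{equation}
By Lemma \ref{frames}(b), both $w^j$ and the limit of $U(t)u_k(0)$ in $\mathcal O_j$ have the form $U(t-\alpha)v^j(\alpha)$ or $U(t)(v^j)^-$. By Proposition \ref{lwp}(i) and (iii), the first fact gives $\LL(v^j)\ge c$. The second then shows that the limit of $U(t)u_k(0)$ has norm at least $c$.

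By Lemma \ref{frames}(a), the frames $\mathcal O_j$ therefore fall into finitely many equivalence classes. One class is infinite. Let $\mathcal O_j$ be its first member and put $v=v^j$. For every later member $\mathcal O_l$ the interval $I^l$ is bounded. By \eqref{bubble} and Proposition \ref{lwp}(ii), $\|v^l\|_{Z(I^l)}\ge c$. In the frame $\mathcal O_j$ these become infinitely many non-overlapping intervals of positive times, on each of which $v$ has $Z$ norm at least $c$. The last assertion is Lemma \ref{frames}(b) on $[0,a_k^{j+1}]$.
\end{proof}

\subsection{Step 2: Almost periodic solutions}
A nonzero maximal solution $u$ on $I\ni0$ is \emph{almost periodic} if there are locally Lipschitz functions $N(t)>0$ and $x(t)$ such that
\begin{itemize}
\item the functions $N(t)^{-4/p}u(t,x(t)+\cdot/N(t))$ form a precompact subset of $H$;
\item $|\dot x|\lesssim N^3$ and $|\dot N|\lesssim N^5$;
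\item the map $\tau(t)=\int_0^tN^4$ sends $I$ onto $\R$.
\end{itemize}
Here $x(t)$ is a Euclidean translation, and $N\equiv1$ in (W). Given any sequence of times, we may normalize $u$ at those times and pass to a limit. By Proposition \ref{lwp}, and the Arzel\`a--Ascoli theorem in the variable $\tau$, the limit is again almost periodic.

Let $L^*>0$ be the supremum of those $L$ for which the solutions with $\LL\le L$ have uniformly bounded $Z$ norms.

\begin{proposition}\label{ap}
Suppose $L^*<\infty$. In \textup{(W)}, assume also Proposition \ref{euc}. Then an almost periodic solution exists.
\end{proposition}
\begin{proof}
Let $G$ be the group of Euclidean translations in (W), and of translations and dilations in (E) and (M). Let $u_k$ be as in Proposition \ref{limit}, with $\limsup\LL(u_k)\le L^*$. The limit $v$ has infinite $Z$ norm, so by hypothesis it lives in the original setting, and $R_k\in G$. Also $\LL(v)\ge L^*$. Hence $\LL(v)=L^*$, and by \eqref{ws} the convergence is strong.

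Suppose that the backward $Z$ norms of $u_k$ also diverge. Then $N_k^4t_k$ is bounded. Otherwise $v$ would have finite $Z$ norm on $(-\infty,0]$, contradicting Proposition \ref{lwp}(iv). Hence $R_ku_k(0)$ converges in $H$. By Proposition \ref{lwp}(iv) again, its limit belongs to
\[
\mathcal K=\{f:\ \LL(f)=L^*,\text{ and the solution with data }f\text{ has infinite $Z$ norm in both directions}\}.
\]
Apply this to time translates of $v$ approaching its maximal forward time. We find that $\mathcal K\ne\emptyset$. The same argument shows that $\mathcal K$ is closed and compact modulo $G$.

Thus finitely many balls $\bar B(f_i,\frac12\|f_i\|_H)$ cover $\mathcal K$ modulo $G$. Let $\mathcal K_0$ be the part of $\mathcal K$ in these balls. If $g_k\to\infty$ in $G$, then $g_kf\rightharpoonup0$. It follows that $\mathcal K_0$ is compact, and that only a bounded set of $g\in G$ can map a point of $\mathcal K_0$ into a given compact subset of $\mathcal K$.

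The solutions with data in $\mathcal K_0$ exist on a common interval $[-\delta,\delta]$ and take their values there in a compact set. Start from $u(0)\in\mathcal K_0$. Write $u(t_j)\in g_j\mathcal K_0$, where $g_j$ has scale $N_j$ and centre $x_j$, and put $t_{j+1}=t_j+\delta N_j^{-4}$. Proceed likewise backward in time. The elements $g_j^{-1}g_{j+1}$ are bounded. By continuity of $u$, the $t_j$ do not accumulate inside its lifespan. Linear interpolation of $N_j$ and $x_j$ gives $N(t)$ and $x(t)$.
\end{proof}

\subsection{Step 3: Proof of the scattering asymptotics}
Suppose $L^*<\infty$ in (W). The almost periodic solution is then global, and $x(t)$ is Lipschitz. By precompactness, there are $B,c>0$ with $\int_{|x-x(t)|\le B}|u(t)|^r\ge c$ for all $t$. This contradicts Proposition \ref{tube}. Hence $L^*=\infty$, and Theorem \ref{main} follows from Proposition \ref{lwp}(ii) and (iii).\qed

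\section{The critical Euclidean limits}\label{sec:euc}

We prove Proposition \ref{euc}. By Proposition \ref{ap} it suffices to exclude almost periodic solutions $u$. Constants in this section may depend on $u$.

\subsection{The energy-critical equation}
Here $x\in\R^D$, $D\ge5$ and $r=\frac{2D}{D-4}$.

\textbf{Step 1. (We may assume $I=\R$ and $N\ge\frac12$.)} We claim that
\begin{equation}\label{nogrow}
N(t')\le C(T)N(t)\qquad\text{whenever }|t'-t|\le TN(t)^{-4}.
\end{equation}
Normalize $N(t)=1$ and $x(t)=0$, so that $\int_{|x|\le R_0}|u(t)|^2\ge c$. For any $\eps>0$ there is a logarithmic cutoff $0\le\chi\in C_c^\infty$, equal to $1$ on this ball, with $|\nabla^j\chi|\le\eps|x|^{-j}$ for $j=1,2$. By the Hardy and Rellich inequalities,
\[
\Big|\frac d{dt}\int\chi|u|^2\Big|=2\Big|\im\int\Delta u\,(2\nabla\chi\cdot\nabla\bar u+\bar u\Delta\chi)\Big|\lesssim\eps .
\]
For $\eps\ll1/T$ we get $\int\chi|u(t')|^2\ge c/2$. By precompactness this bounds $N(t')$, which proves \eqref{nogrow}. In particular $I=\R$.

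For each $k$ there is a time $t_k$ with $N(t)\ge\frac12N(t_k)$ for $|t-t_k|\le kN(t_k)^{-4}$. Otherwise we could find times $s_j$ with $N(s_{j+1})<\frac12N(s_j)$ and $|s_{j+1}-s_j|\le kN(s_j)^{-4}$. Then $|s_j-s_0|\le kN(s_j)^{-4}$, and \eqref{nogrow} would give $N(s_0)\le C(k)N(s_j)\to0$. Now normalize at $t_k$ and pass to the limit.

\textbf{Step 2. (A first gain at low frequencies.)} Let $A(K)=K^2\sup_t\|P_Ku(t)\|_2$. It is bounded, and it tends to $0$ as $K\to0$. Since $N(t)^4|t|\to\infty$, precompactness and dispersion give $U(-t)u(t)\rightharpoonup0$ as $t\to\pm\infty$. So $u(t_0)$ equals its Duhamel integral over the future, and also over the past, as a weak limit. Pairing the two gives
\begin{equation}\label{dd}
\|P_Ku(t_0)\|_2^2\le\int_{t_0}^\infty\!\!\int_{-\infty}^{t_0}\big|\la U(s-t)P_KF(u(t)),P_KF(u(s))\ra\big|\,ds\,dt .
\end{equation}
Let $e\ge1$ and $\alpha=\frac De-\frac D2-2>0$. The dispersive estimate on $\R^D$ and \eqref{dd} give
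\begin{equation}\label{ddA}
A(K)\lesssim K^\alpha\|P_KF(u)\|_{L^\infty_tL^e}.
\end{equation}

Take $\alpha=\frac14$ and $K=1$. Choose $m_1$ slightly above $r$ and put $\frac1{m_2}=\frac1e-\frac p{m_1}$. Then $\frac{2D}{D-2}<m_2<r$ and $2<e(p+1)<r$, and
\[
\|P_1F(u)\|_e\lesssim\|u_h\|_{e(p+1)}^{p+1}+\|u_l\|_{m_1}^p\big(\|u_h\|_{m_2}+\|\nabla u_l\|_{m_2}\big).
\]
By Bernstein's inequality and scaling, there is $\sigma>0$ such that
\[
A(K)\lesssim c(K)^{p+1},\qquad c(K)=\sum_{K'}\min(K/K',K'/K)^\sigma A(K').
\]
Since $c(K)\to0$, we have $A(K)=o(c(K))$ as $K\to0$. Hence $\sup_KA(K)(K+\eps)^{-\sigma/2}$ is bounded uniformly in $\eps>0$, and so $A(K)\lesssim K^{\sigma/2}$.

Suppose $A(K)\lesssim K^{\beta_0}$ with $\beta_0\le\frac32$. Then $u\in L^\infty_t\dot H^{2-\beta}$ for $0<\beta<\beta_0$. Sobolev embedding and \eqref{ddA} give $A(K)\lesssim K^{(p+1)\beta}$, provided $(p+1)\beta\le\frac{D-4}2$; equality corresponds to $e=1$. After finitely many steps we either reach an exponent above $\frac32$, or obtain $F(u)\in L^\infty_tL^1$ together with the exponent $\frac{D-4}2$. For $D\ge8$ both alternatives give
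\begin{equation}\label{low}
u\in L^\infty_t\dot H^s\qquad\text{for some }0\le s<\tfrac12 .
\end{equation}

\textbf{Step 3. (Proof of \eqref{low} for $D=5,6,7$.)} We may assume the second alternative. By Bernstein's inequality, $u\in L^\infty_tL^m$ for $\frac D{D-4}<m\le r$. H\"older's inequality then gives, for every ball $B$ and every $\theta$ slightly below $\frac4D$,
\begin{equation}\label{hol}
\int_B|F(u)|\lesssim\Big(\int_B|u|^r\Big)^\theta .
\end{equation}
For dyadic $K\le1\le L$, let $\mathcal F(K,L)$ be the supremum of $|J|^{-1}\int_J\int_B|F(u)|$ over intervals $J$ of length $LK^{-4}$ and balls $B$ of radius $L/K$. The kernels of $P_KU(t)$ and $P_K^2U(t)$ are bounded by
\[
CK^D\la K^4t\ra^{-D/2}\big\la Kx/\la K^4t\ra\big\ra^{-D-1}.
\]
Decompose the single Duhamel integral dyadically in $|t-t_0|$, and \eqref{dd} dyadically in $\max(|t-t_0|,|s-t_0|)$. In \eqref{dd}, bound the factor nearer to $t_0$ in $L^\infty_tL^1$. This gives
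\begin{equation}\label{src}
K^{4-D}\|P_Ku\|_{L^\infty_{t,x}}+K^{8-D}\|P_Ku\|_{L^\infty_tL^2}^2\lesssim\sum_LL^{2-D/2}\mathcal F(K,L).
\end{equation}
Since $\mathcal F\lesssim1$, the following statement holds with $\nu=2$:
\begin{equation}\label{Hnu}
\|P_Ku\|_{L^\infty_{t,x}}\lesssim K^{3-\nu},\qquad\|P_Ku\|^2_{L^\infty_tL^2}\lesssim K^{-1-\nu}\qquad(K\le1).
\end{equation}

Assume \eqref{Hnu} with $0<\nu\le2$. Use the weight of Lemma \ref{LSlem}, centred at an arbitrary $x_0$. By the Hardy and Rellich inequalities, duality and interpolation, $\Gamma$ maps $\dot H^2\to\dot H^1$ and $\dot H^{1/2}\to\dot H^{-1/2}$. Hence
\[
|V(u)-V(u_l)|=|V(u_h)+2\im\la u_h,\Gamma u_l\ra|\lesssim\|u_h\|_{\dot H^{1/2}}^2+\|u_h\|_{\dot H^{-1}}\|u_l\|_{\dot H^2}\lesssim K^{-\nu}.
\]
Next, $|\mathcal Q(u_l)|\lesssim K\|u_l\|_{\dot H^2}^2\lesssim K^{4-\nu}$. To see this, use Hardy's inequality for $|x-x_0|\ge1/K$ and Bernstein's inequality elsewhere, recalling that $\Delta^3a$ is a multiple of $\varphi$ when $D=5$. Finally,
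\[
|\la P_{\le K}F(u),\Gamma u_l\ra|\lesssim K\|F(u)\|_1\|u_l\|_\infty\lesssim K^{4-\nu}.
\]
Subtract \eqref{virlin} for $u_l$ from \eqref{vir}, and take $K\sim|J|^{-1/4}$. Since $\mathcal Q(u)\ge0$,
\[
\int_J\int\frac{|u|^r}{\la x-x_0\ra}\lesssim|J|^{\nu/4}\qquad(|J|\ge1).
\]

With \eqref{hol} this yields $\mathcal F(K,L)\lesssim(L^{\nu/4}K^{3-\nu})^\theta$. The sum in \eqref{src} converges because $\theta\nu/4<\frac12$. So \eqref{Hnu} holds with $\nu$ replaced by $7-D-\theta(3-\nu)$, or by any larger number. We may take $\theta>\frac{7-D}3$, and then this contraction has a negative fixed point. After finitely many steps $\nu<0$, which gives \eqref{low}.

\textbf{Step 4. (Conclusion.)} If $N$ is bounded on a half-line, then $x(t)$ is Lipschitz there, and \eqref{low} contradicts Proposition \ref{tube}. Otherwise $N(t_k^\pm)\to\infty$ along some sequences $t_k^\pm\to\pm\infty$. By \eqref{low} and precompactness, $\|u(t_k^\pm)\|_{\dot H^{1/2}}\to0$. Integrating \eqref{vir} from $t_k^-$ to $t_k^+$ with the weight of Lemma \ref{LSlem} gives $u=0$, a contradiction.

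\subsection{The mass-critical equation}
For $d\ge5$, Pausader and Shao \cite{PS} proved that every $L^2$ solution of the defocusing equation is global with finite $L^{2+8/d}_{t,x}$ norm. So let $d\in\{2,3,4\}$; then $p\ge2$.

Normalize at a maximum point of $N$ on $\{|\tau|\le k\}$ and pass to the limit, reversing time if necessary. We may thus assume $N\le1$ for $\tau\ge0$. Let $J_j=\{t:j\le\tau(t)\le j+1\}$, and let $N_j$ be the value of $N$ at $\tau=j$.

\textbf{Step 1. (A long-time Strichartz estimate.)} Put
\[
s(q)=\frac d2-\frac{d+4}q,\qquad m=2+\frac5d,\qquad\ell=\frac{16}5+\frac8d,\qquad\gamma=-s(m),\qquad\alpha=\frac{11}{10}.
\]
Then $\frac13\le\gamma<\frac12$, $\frac p\ell+\frac2m=1$ and $ps(\ell)=2\gamma$. Moreover $q(k+s(q))>\alpha$ for
\begin{equation}\label{pairs}
(k,q)\in\{(0,\ell),(1,r),(1,m),(2,m)\}.
\end{equation}
With all norms taken over $I\times\R^d$, define
\[
\cS(K,I)=\|u_h\|_{L^\infty_tL^2}+\|u_h\|_r+K^\gamma\|u_h\|_m .
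\]
We have $|F(u)-F(u_l)|\lesssim|u_h|^{p+1}+|u_l|^p|u_h|$. By the Gagliardo--Nirenberg inequality, $\|\nabla^2F(u_l)\|_{m'}\lesssim\|u_l\|_\ell^p\|\nabla^2u_l\|_m$. Lemma \ref{lin} and the Christ--Kiselev lemma therefore give
\begin{equation}\label{rec}
\cS\lesssim\inf_{t\in I}\|u_h(t)\|_2+\cS^{p+1}+K^{-2\gamma}\|u_l\|_\ell^p\big(\cS+K^{\gamma-2}\|\nabla^2u_l\|_m\big).
\end{equation}
The same Strichartz estimates and precompactness show that $\cS(K,J_j)\lesssim1$, and that $\cS(K,J_j)\to0$ as $K/N_j\to\infty$, uniformly in $j$.

For a finite union $I$ of consecutive $J_j$, let $K_I=(\sum_{J_j\subset I}N_j^\alpha)^{1/\alpha}$. We claim that for small $\delta$ there is $C_\delta$ such that $K\ge C_\delta K_I$ implies
\begin{equation}\label{lts}
\cS(K,I)\le\delta,\qquad\|\nabla^ku_l\|_q\lesssim\delta K^{k+s(q)}\quad\text{for the pairs \eqref{pairs}}.
\end{equation}
We induct on $K$, for $I$ inside a fixed compact interval. For small $K$ the claim is vacuous.

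Let $L\le K$. Call $J_j$ bad if $\cS(L/4,J_j)>\delta$. Then $N_j\ge c_\delta L$, so there are at most $(K_I/c_\delta L)^\alpha$ bad intervals. Group the others greedily into $O((K/L)^\alpha)$ intervals $I'$, each of which is a single $J_j$ or satisfies $L/4\ge C_\delta K_{I'}$. By induction $\cS(L/4,I')\le\delta$ for all of them. Summing, and using Bernstein's inequality when $q=\ell$, we get for large $C_\delta$
\[
\|P_Lu\|_q^q\lesssim L^{qs(q)}\big(\delta^q(K/L)^\alpha+(K_I/c_\delta L)^\alpha\big)\lesssim\delta^qL^{qs(q)}(K/L)^\alpha .
\]
Summation over $L$ gives the second bound in \eqref{lts}. By precompactness, $\|u_h(t)\|_2\le\delta^2$ on $I$. So \eqref{rec} and a continuity argument give the first bound.

\textbf{Step 2. (The case $\sum_{j\ge0}N_j<\infty$.)} Let $I=\bigcup_{j\ge j_0}J_j$, and rescale so that $1$ is the least dyadic number above $C_\delta K_I$. Then \eqref{lts} holds on $I$ for all $K\ge1$. The infimum in \eqref{rec} vanishes because $N_j\to0$. Hence
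\[
\cS(K,I)\lesssim\delta^p\Big(K^{\gamma-2}+\sum_{1\le L\le K}(L/K)^{2-\gamma}\cS(L,I)\Big).
\]
Since $2-\gamma>\frac32$, for small $\delta$ this gives $\cS(K,I)\lesssim K^{-3/2}$. Then $\|u_l\|_\ell\lesssim1$, and \eqref{rec} improves the bound to $K^{-2\gamma-3/2}\le K^{-13/6}$.

Undoing the scaling, we find $\|\Delta u(t)\|_2\lesssim K_I^2$ on $I$. As $j_0\to\infty$ we have $K_I\to0$. Conservation of energy then gives $u=0$, a contradiction.

\textbf{Step 3. (A slowly varying radius.)} From now on $\sum_{j\ge0}N_j=\infty$. Fix an integer $n_0$. Take $\Lambda$ large, and then take $\tau_1$ to be a large multiple of $n_0$. Implicit constants do not depend on these three numbers. Let $|\partial_\tau\log N|\le C_0$, and define on $[0,\tau_1]$
\[
\rho(\tau)=\min_{0\le\sigma\le\tau_1}\Big(\frac\Lambda{N(\sigma)}+C_0\Big|\int_\sigma^\tau\frac{d\tau'}{N(\tau')}\Big|\Big),\qquad\lambda=N\rho,\qquad d\mathfrak m=\frac{d\tau}\rho .
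\]
Then $1\le\lambda\le\Lambda$, $|\partial_\tau\log\rho|\le C_0/\lambda$ and $|\partial_\tau\log\lambda|\le2C_0$. Put $\lambda_0=\sqrt{\log\Lambda}$. We claim that $\{\lambda>\lambda_0\}$ carries at least half of $\mathfrak m$.

Every minimizing $\sigma$ has $\lambda(\sigma)=\Lambda$. So each component of $\{\lambda<\Lambda\}$ consists of at most two pieces. On each piece $\rho$ increases at the rate $C_0/N$ away from an endpoint $\sigma$ with $\lambda(\sigma)=\Lambda$. There,
\[
\mathfrak m\{\lambda\le\lambda_0\}\le\frac{\lambda_0}{C_0}\int\frac{|\partial_\tau\rho|}{\rho^2}\,d\tau\le\frac{\lambda_0}{C_0\rho(\sigma)} .
\]
If the piece meets $\{\lambda\le\lambda_0\}$, it begins with an interval of length $c\log\Lambda$ on which $\lambda\ge\sqrt\Lambda$ and $\rho\le2\rho(\sigma)$. Its total measure is then at least $c\log\Lambda/\rho(\sigma)$. The claim follows for large $\Lambda$.

\textbf{Step 4. (The virial identity bounds the energy.)} Let $I=\{0\le\tau\le\tau_1\}$ and $\Theta=\int_0^{\tau_1}N\,d\tau$. Since $N\le1$, we can choose $K\sim\Theta^{1/\alpha}$ for which \eqref{lts} holds on $I$. The total mass $|\mathfrak m|$ is at least $\Theta/\Lambda$. So for $\tau_1$ large we have $\Lambda\le K\le|\mathfrak m|$.

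Apply \eqref{virlin} to $w=u_l$, with the time-dependent weight $a=(\rho^2+|x-x(t)|^2)^{1/2}$. We have $|V(w)|\lesssim K$. Write $P_{\le K}F(u)=F(w)+G_1+G_2$, where by \eqref{lts} we can arrange $\|G_1\|_{r'}\lesssim1$ and $\|G_2\|_{m'}\lesssim K^\gamma$. Also $|\Gamma w|\lesssim|\nabla w|+N|w|$. For $q\in\{r,m\}$,
\[
\|Nw\|_q^q\lesssim\sum_{J_j\subset I}N_j^{q(1+s(q))}\lesssim K^{q(1+s(q))}.
\]
Thus $\|\Gamma w\|_q\lesssim K^{1+s(q)}$, and $G_1+G_2$ contributes $O(K)$ after integration in time.

Put $H_1=\int a_{jk}w_j\bar w_k$ and $H_2=\int a_{jk}\nabla w_j\cdot\nabla\bar w_k$. Integration by parts gives
\[
H_1=-\re\int a_{jk}w_{jk}\bar w+\tfrac12\int\Delta^2a\,|w|^2\lesssim\rho^{-1/2}H_2^{1/2}+\rho^{-3}.
\]
Since $\nabla^2a\ge\rho^2a^{-3}$ and $|\nabla^4a|\lesssim a^{-3}$, the last three terms of $\mathcal Q(w)$ are $O(\rho^{-2}H_1+\rho^{-5})$. Next, $\partial_t\nabla a=-(\nabla^2a)\zeta$ with $\zeta=\dot x+\dot\rho\,(x-x(t))/\rho$, and $a_{jk}\zeta^j\zeta^k\lesssim N^6/\rho$. So the motion of the weight contributes $O(N^3\rho^{-1/2}H_1^{1/2})$.

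As $1/\rho\le N$, these errors are at most $H_2+CN^4/\rho$. We conclude that
\begin{equation}\label{avg}
\int\mathfrak e\,d\mathfrak m\lesssim|\mathfrak m|+K\lesssim|\mathfrak m|,\qquad\mathfrak e=N^{-4}\int_{|x-x(t)|\le\rho}|\nabla^2w|^2+|w|^r .
\end{equation}

\textbf{Step 5. (Conclusion.)} Cut $[0,\tau_1]$ into blocks of length $n_0$. On a block meeting $\{\lambda>\lambda_0\}$ we have $\lambda\ge\lambda_0e^{-2C_0n_0}$, so for large $\Lambda$ the radius $\rho$ varies there by at most a factor $2$. These blocks carry half of $\mathfrak m$. By \eqref{avg}, one of them satisfies $\int\mathfrak e\,d\tau\lesssim n_0$.

Normalize at the left end of this block and let $\Lambda\to\infty$. Both $N\rho$ and $K/N$ tend to infinity on the block. By Fatou's lemma, the limiting almost periodic solution $v$ satisfies $\int_0^{n_0}N^{-4}E(v)\,d\tau\lesssim n_0$. Thus $v$ is an $H^2$ solution, and $E(v)T\lesssim n_0$, where $\tau(T)=n_0$.

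Rescale so that $E(v)=1$. Precompactness gives $N^4\lesssim\|v\|_r^r\lesssim1$. Since $\int_0^TN^4dt=n_0$, it follows that $T\sim n_0$ and that $x(t)$ is Lipschitz. For some $B$ independent of $n_0$,
\[
\int_0^T\int_{|x-x(t)|\le B}|v|^r\gtrsim T,
\]
because $N\gtrsim1$ on a fixed fraction of $[0,T]$. For large $n_0$ this contradicts Proposition \ref{tube}. The proofs of Proposition \ref{euc} and Theorem \ref{main} are complete.\qed

\section{The one-dimensional scenario}\label{sec:one}

We prove Theorem \ref{main2}. Apart from $p$, $r$ and $F$, the notation of this section is independent of the previous ones.

The manifold will be $\Sigma\times\T_\theta$, with $\Sigma$ a surface, $\T=\R/2\pi\Z$, and a $\theta$-invariant metric. Each Fourier mode in $\theta$ gives a system of ordinary differential equations in $x$. We superpose many modes whose wave numbers depend quadratically on the mode. The sum then focuses near prescribed points, so the nonlinearity acts like a finite set of point sources. For point sources, a localized solution can be found by linear algebra.

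The parameters are chosen in the order $\delta,R,N,\gamma,h,\eps$. Here $R$ and $N$ are large and the others are small.

\subsection{Step 1: The focusing profile}
Let $\mathcal Eg(X,\Theta)=\int_0^1g(k)e^{i(k\Theta+k^2X)}dk$. By the Strichartz estimate, $\mathcal E$ maps $L^2(0,1)$ to $L^m(\R^2)$ for $m\ge6$. For $E\subset[0,1]$ put
\[
\beta_E(k)=\frac1{2\pi}\iint F(\mathcal E1_E)\,e^{-i(k\Theta+k^2X)}\,dX\,d\Theta .
\]
This function is real and continuous, and $\|\beta_E-\beta_{E'}\|_\infty\lesssim|E\triangle E'|^{1/2}$.

\begin{lemma}\label{prof}
There is a nonempty finite union $E$ of nondegenerate closed intervals with $\beta_E>0$ on $E$.
\end{lemma}
\begin{proof}
On real functions, $\Phi(g)=\frac1{2\pi r}\|\mathcal Eg\|_r^r$ is convex, with gradient $\beta_E$ at $1_E$. Fix $0<\tau<\Phi(1)$, and let $E_0$ maximize $\Phi(1_E)-\tau|E|$ up to a small error $\eta$. The supremum is positive, so $|E_0|\ge c$.

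Let $E_1=\{k\in E_0:\beta_{E_0}(k)<\tau/2\}$. By convexity, removing $E_1$ increases the functional by at least $\frac\tau2|E_1|$. Hence $|E_1|\le2\eta/\tau$. Let $E$ be a small closed neighbourhood of a compact subset of $E_0\setminus E_1$ of nearly full measure. Then $\beta_{E_0}\ge\tau/3$ on $E$ and $|E\triangle E_0|\lesssim\eta$. For small $\eta$ the lemma follows.
\end{proof}

Fix this $E$, and let $[\beta_-,\beta_+]\subset(0,\infty)$ contain $\beta_E(E)$. Put $\mathcal J=\Z\cap NE$. For $j\in\mathcal J$ put $\beta_j=\beta_E(j/N)$ and $\eta_j=1+3j$.

\subsection{Step 2: The linear problem}
The function $e^{-i(4+c_*)t}Q(x+8t,\cdot,\theta+c_*t)$ solves the equation exactly when $\mathbf LQ+F(Q)=0$. On the mode $e^{i\eta\theta}$ and the eigenvalue $\lambda$ of $-\Delta_\M$, the operator $\mathbf L$ has symbol
\[
\ell(\xi,\lambda,w)=(\xi^2+\lambda)^2-8\xi-w,\qquad w=-4+c_*(\eta-1).
\]
Note that
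\begin{equation}\label{fact}
\ell(\xi,\lambda,-4)=(\xi-1)^2(\xi^2+2\xi+5)+(\lambda-1)(2\xi^2+\lambda+1).
\end{equation}
For $w$ near $-4$, let $\xi_*(w)$ be the solution near $1$ of $4\xi^{-2}-8\xi=w$, and let $\lambda_*=2/\xi_*-\xi_*^2$. Then $\ell=\partial_\xi\ell=0$ at $(\xi_*,\lambda_*,w)$. Also $\xi_*'(-4)=-\frac1{16}$ and $\xi_*''(-4)>0$.

Choose $c_*>0$ with $\frac92\xi_*''(-4)c_*^2=\eps/N$, and let $w_j=-4+3c_*j$. Then
\[
\xi_*(w_j)=\xi_j+O_N(\eps^{3/2}),\qquad\xi_j:=1-\tfrac3{16}c_*j+\eps j^2/N .
\]
Consequently, as $\eps\to0$,
\[
\pi_{j,\mu}(\zeta):=\frac{\ell\big(\xi_j+\eps\zeta,\ \lambda_*(w_j)+2\eps^2\mu,\ w_j\big)}{8\eps^2}\longrightarrow\zeta^2+\mu .
\]
We use three values: $\mu_0=-\varrho^2$ with $\varrho=\frac{3\pi}4$, $\mu_1=1$, and $\mu_2=m^2$ with $m$ large. Two roots of $\pi_{j,\mu_k}$ tend to $\pm\sqrt{-\mu_k}$. For $k=0$ they are real, and we call them $\varrho_\pm$. By \eqref{fact}, the other two roots have imaginary parts of size $1/\eps$, and the residues of $1/\pi_{j,\mu_k}$ there are $O(\eps)$.

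For $k=1,2$ let $\RR_k=\pi_{j,\mu_k}(-i\partial_x)^{-1}$. Define $\RR_0$ by partial fractions, giving the two real roots the kernel
\[
i\sum_\pm\frac{e^{i\varrho_\pm(x-x')}}{\pi_{j,\mu_0}'(\varrho_\pm)}\big(1_{x>x'}-\chi(x)\big).
\]
Here $\chi$ is smooth, equals $1$ for $x\ge1$, and satisfies $\chi(x)+\chi(-x)=1$. If $\hat f(\varrho_\pm)=0$, the term with $\chi$ drops out and $\pi_{j,\mu_0}(-i\partial_x)\RR_0f=f$.

For functions and measures respectively, set
\[
\|U\|_\WW=\|e^{|x|/4}U\|_{H^1(\R)},\qquad\|f\|=\int e^{|x|/2}\,d|f| .
\]
The kernels $G_k(\cdot,x')$ of the $\RR_k$ are continuous in $x'$ with values in $\WW$, and have norm $O(e^{|x'|/4})$. So the $\RR_k$ are compact operators from measures to $\WW$. By the description of the roots, they converge in norm as $\eps\to0$. The limits $\RR^0_k$ have kernels
\[
-\frac{\sin\varrho(x-x')}\varrho\big(1_{x>x'}-\chi(x)\big),\qquad\frac{e^{-|x-x'|}}2,\qquad\frac{e^{-m|x-x'|}}{2m}.
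\]
Define the seminorm $[f]=\sum_k\|\RR_k^0f\|_\WW+\sum_\pm|\hat f(\pm\varrho)|$. It satisfies $[f]\lesssim\|f\|$. It tends to zero along bounded sequences of measures with common compact support that tend weakly to zero.

Our systems have components $l\in\mathcal I=\{\pm1,\dots,\pm6\}$. Those in $\mathcal A=\{\pm1,\pm2\}$ are \emph{active}. Put
\[
x_{\pm1}=0,\qquad x_{\pm2}=\pm1,\qquad x_{\pm l}=\pm R\quad(l\ge3).
\]
Let $f^0_l=\delta_{x_l}$ for active $l$, and $f^0_l=0$ otherwise. Vectors, matrices and functions are \emph{reversible} if, respectively,
\[
v_{-l}=\bar v_l,\qquad B_{-l,-l'}=\overline{B_{ll'}},\qquad f_{-l}(x)=\overline{f_l(-x)}.
\]
Reversible vectors form a real Euclidean space, and reversible matrices are the real operators on it. All linear algebra below is done in this real space.

\begin{lemma}\label{design}
There are constants $\Upsilon,m,\delta_0,C$ and a continuous family of reversible $U^\beta\in\WW$, $\beta\in[\beta_-,\beta_+]$, with $U^\beta_l(x_l)=1$ for $l\in\mathcal A$, such that the following holds. Fix $N$ and $C_1$, and let $\eps$ be small. Let $j\in\mathcal J$, and let $f$ be reversible with $\|f\|\le C_1$ and $[f-\beta f^0]\le\delta_0$. Then there are a reversible Hermitian matrix $\mu$, with spectrum in $\{\mu_0,\mu_1,\mu_2\}$, and a reversible $U$, such that
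\[
\pi_{j,\mu}(-i\partial_x)U+\Upsilon f=0,\qquad U_l(x_l)=1\ \ (l\in\mathcal A),\qquad\|U-U^\beta\|_\WW\le C[f-\beta f^0]+o_\eps(1).
\]
The map $f\mapsto(\mu,U)$ is continuous and has precompact range.
\end{lemma}
\begin{proof}
For a matrix $B$ on $\C^{\mathcal A}$, let $\mathbf v_k(B)=\big(-(B\RR^0_kf^0)_l(x_l)\big)_{l=1,2}$. Define real vectors $\phi,\psi$ by
\[
\phi_{\pm1}=2^{-1/2},\qquad\phi_{\pm2}=1,\qquad\psi_{\pm1}=-3,\qquad\psi_{\pm2}=1 .
\]
Then $\phi\perp\widehat{f^0}(\pm\varrho)$, and
\[
\mathbf v_0(\phi\phi^T)=\Big(\frac1{2\varrho},\,0\Big),\qquad\mathbf v_1(\psi\psi^T)=\Big(\frac3e-9,\ \frac3e-\frac{1+e^{-2}}2\Big).
\]
The last vector has signs $(-,+)$, and this persists if we add a small positive multiple of the identity to $\psi\psi^T$. So there are a positive multiple $\tilde B_0$ of $\phi\phi^T$ and a positive definite reversible $\tilde B_1$ with $\mathbf v_0(\tilde B_0)+\mathbf v_1(\tilde B_1)=(1,1)$.

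For $\zeta\in\C^2$, let $Z_\zeta$ have entries $\zeta_l$ at $(l,-l)$ and $\bar\zeta_l$ at $(-l,l)$ for $l=1,2$, and zeros elsewhere. Then $\mathbf v_1(Z_\zeta)=-\frac12(\zeta_1,e^{-2}\zeta_2)$. Put
\[
B_0=\frac{\tilde B_0}{\Upsilon\beta},\qquad B_1=\frac{\tilde B_1+Z_\zeta}{\Upsilon\beta},\qquad B_2=1-B_0-B_1 .
\]
For $\Upsilon$ large and $\zeta$ small, $B_1$ and $B_2$ are positive definite. Extend the isometry $v\mapsto(B_k^{1/2}v)_{k=0,1,2}$ of $\C^{\mathcal A}$ to a unitary map $\C^{\mathcal I}\to(\C^{\mathcal A})^3$, smoothly in $(\beta,\zeta)$. Pulling back the three coordinate projections gives orthogonal projections $\Pi_k$ on $\C^{\mathcal I}$. Their sum is $1$, and their compressions to $\C^{\mathcal A}$ are the $B_k$. In particular $\Pi_0\widehat{f^0}(\pm\varrho)=0$.

The vectors $\widehat{f^0}(\pm\varrho)$ are independent. Let $P^0$ and $P$ be the orthogonal projections onto the spans of $\widehat{f^0}(\pm\varrho)$ and of $\hat f(\varrho_\pm)$. Let $O$ be the unitary polar factor of $PP^0+(1-P)(1-P^0)$; it maps the first span onto the second. Define
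\[
\mu=\sum_k\mu_kO\Pi_kO^*,\qquad U=-\Upsilon\sum_kO\Pi_kO^*\RR_kf .
\]
Since $\Pi_0O^*\hat f(\varrho_\pm)=0$, the differential equation holds.

By reversibility it remains to arrange $U_1(x_1)=U_2(x_2)=1$. For $f=\beta f^0$ and $\eps=0$ this reads
\[
\mathbf v_1(Z_\zeta)+\Upsilon\beta\,\mathbf v_2(B_2)=0 .
\]
This equation is affine in $\zeta$, and $\mathbf v_2=O(1/m)$. For $m$ large it has a small nondegenerate solution, which defines $U^\beta$. In general the equation depends smoothly on $\RR_kf$ and $\hat f(\varrho_\pm)$. These differ from their unperturbed values by at most $[f-\beta f^0]+o_\eps(1)$. The implicit function theorem completes the proof.
\end{proof}

\subsection{Step 3: The nonlinearity produces point sources}
Let $\mathcal B$ be the closed convex set of families $U=(U_j)_{j\in\mathcal J}$ of reversible functions with $\|U_j-U^{\beta_j}\|_\WW\le\delta$ and $U_{j,l}(x_l)=1$ for $l\in\mathcal A$. With $\varphi_{j,l}=j\vartheta+j^2(x-x_l)/N$, put
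\[
v_l(x,\vartheta)=\frac1N\sum_jU_{j,l}(x)e^{i\varphi_{j,l}},\qquad g_{j,l}(x)=\frac{N^2}{2\pi}\int_{-\pi}^\pi F(v_l)e^{-i\varphi_{j,l}}\,d\vartheta .
\]

\begin{lemma}\label{focus}
Uniformly in $U\in\mathcal B$ and $j\in\mathcal J$, we have $\|g_j\|\le C$ and
\[
[g_j-\beta_jf^0]\le C\delta^{p+1}+Ce^{-R}+o(1)\qquad(N\to\infty).
\]
The constant $C$ does not depend on $\delta\le1$, $R$ or $N$.
\end{lemma}
\begin{proof}
The short-time Strichartz estimate \cite{BGT} states that
\[
\Big\|\sum_{0\le j\le N}c_je^{i(j\vartheta+j^2t)}\Big\|_{L^6(I\times\T)}\lesssim\|c\|_{\ell^2}\qquad(|I|\le1/N).
\]
Interpolate this with the trivial $L^\infty$ bound. On each unit interval in $x$, write $U_j$ as an endpoint value plus the integral of $U_j'$, and use Minkowski's inequality. For arbitrary $U_j\in\WW$ this gives
\begin{equation}\label{wst}
N^2\iint e^{|x|/2}|v_l|^{p+1}\,dx\,d\vartheta\lesssim\Big(\frac1N\sum_j\|U_j\|_\WW^2\Big)^{\frac{p+1}2}.
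\end{equation}
In particular $\|g_j\|\le C$.

Let $\Omega=\{|x-x_l|\le T/N,\ |\vartheta|\le T/N\}$. Outside $\Omega$, split $U_j=U^{\beta_j}+(U_j-U^{\beta_j})$. By \eqref{wst}, the second part contributes $O(\delta^{p+1})$ to $\|g_j\|$. The contribution of the first part vanishes as $N\to\infty$ and then $T\to\infty$. Indeed, by \eqref{wst} we may approximate $1_E(k)U_l^{\beta_E(k)}(x)$ by finite sums of products $a(k)\psi(x)$ of test functions. For such a product, Poisson summation gives
\[
v_l=\psi(x)\sum_{\nu\in\Z}\mathcal Ea\big(N(x-x_l),N(\vartheta+2\pi\nu)\big).
\]
All but boundedly many terms are negligible by nonstationary phase. The others are controlled by the $L^{p+1}$ norm of $\mathcal Ea$ outside $[-T,T]^2$.

Now consider $\Omega$ itself. If $l$ is not active, then $|x_l|=R$. The proof of \eqref{wst} bounds the contribution by $Ce^{R/2-(p+1)R/4}\le Ce^{-R}$.

If $l$ is active, then $U_{j,l}=1+O(\sqrt{T/N})$ on $\Omega$. In the variables $X=N(x-x_l)$ and $\Theta=N\vartheta$, the function $v_l$ is a Riemann sum converging uniformly to $\mathcal E1_E$. This part of $g_{j,l}$ is supported in $|x-x_l|\le T/N$. Its integral differs from $\beta_j$ by an amount that vanishes as $N\to\infty$ and then $T\to\infty$. So it approaches $\beta_j\delta_{x_l}$ in the seminorm $[\,\cdot\,]$.
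\end{proof}

We now fix $\delta$, then $R$, then $N$, so that
\begin{equation}\label{margin}
[g_j-\beta_jf^0]\le\tfrac12\min(\delta_0,\delta/C)\qquad\text{on }\mathcal B,
\end{equation}
where $C$ is the constant of Lemma \ref{design}.

\subsection{Step 4: The manifold}
The \emph{sector} consists of the functions on $\Sigma\times\T$ that contain only modes $\eta\equiv1\pmod3$. It is preserved by $F$. Let $\mathcal P$ be the set of families $\sigma=(\sigma_j)_{j\in\mathcal J}$ of reversible Hermitian matrices with $\|\sigma_j\|\le\gamma/4$.

\begin{lemma}\label{mfd}
For small $\gamma$ there is a closed connected surface $\Sigma$, with disjoint regions $V_l$, $l\in\mathcal I$, and an involution $\iota$ exchanging $V_l$ and $V_{-l}$, such that the following holds. For small $h$ there are metrics on $\M=\Sigma\times\T$, depending smoothly on $\sigma\in\mathcal P$, for which the rotations in $\theta$ and the map $\hat\iota=(\iota,-\theta)$ are isometries. With the volume suitably normalized:
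\begin{enumerate}
\item[(a)] For each $j\in\mathcal J$ there are orthonormal functions $e_{j,l}$, $l\in\mathcal I$, in the mode $\eta_j$, which span an invariant subspace of $-\Delta_\M$. They are continuous in $\sigma$, and $e_{j,-l}=\overline{e_{j,l}\circ\hat\iota}$.
\item[(b)] As $h\to0$, uniformly in $\sigma$, the volume of $V_l\times\T$ tends to $1$ and $\|e_{j,l}-1_{V_l}e^{i\eta_j\theta}\|_{L^r}\to0$. The matrix $\Lambda_j(\sigma)$ of $-\Delta_\M$ in this basis tends to $1+\sigma_j$.
\item[(c)] On the orthogonal complement of all the $e_{j,l}$ in the sector, $-\Delta_\M\ge1+\gamma/2$. On the mode $\eta$, $-\Delta_\M\ge\gamma\eta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build a graph. Let $q>2(3N+1)$ be an odd multiple of $3$. The edges are the triples $e=(l,l',a)$ with $l,l'\in\mathcal I$ and $a\in\frac{2\pi}q\Z\cap(-\pi,\pi)$. With $s_j=\sigma_j-\gamma\eta_j^2$, put
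\[
c_e=\frac1{24q}-\frac1q\sum_j\re\big((s_j)_{ll'}e^{-i\eta_ja}\big).
\]
For small $\gamma$ we have $c_e\ge\frac1{48q}$. The weights are invariant under $(l,l',a)\mapsto(-l,-l',-a)$.

If $\eta\equiv1\pmod3$, then neither $\eta$ nor $\eta+\eta_j$ is divisible by $q$. Summing over $a$ gives
\begin{equation}\label{graph}
\sum_ec_e|u_l-e^{i\eta a}u_{l'}|^2=
\begin{cases}\la(1+s_j)u,u\ra&\text{if }\eta\equiv\eta_j\pmod q,\\ |u|^2&\text{if there is no such }j.\end{cases}
\end{equation}

Next we thicken the graph. Let the $V_l$ be spheres with holes, with fixed metrics that are cylindrical of circumference $1$ near the boundary. Take $V_{-l}$ to be a copy of $V_l$. For each edge, join $V_l$ to $V_{l'}$ by a tube $C_e=[0,1]_s\times(\R/\Z)_\phi$. Do this symmetrically, so that the involution of the graph induces $\iota$.

Fix a smooth function $b$ which is positive on $(0,1)$, vanishes elsewhere, and has integral $1$. Give $C_e$ the metric $(1+b/(hc_e))^2ds^2+d\phi^2$. Together with the metrics on the $V_l$, this defines a conformal class on $\Sigma$. Fix $\iota$-invariant smooth densities $\nu_0\ge0$ and $\nu_1>0$, with $\nu_0$ supported in $\bigcup V_l$ and $\nu_0(V_l)=1$. Put $\nu_h=\nu_0+h\nu_1$, and let $g_\Sigma$ be the metric in the conformal class with area density $h\nu_h$.

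Let $A=-a\,b(s)\,ds$ on $C_e$ and $A=0$ elsewhere. Then $\iota^*A=-A$. Give $\M$ the metric
\[
g_\Sigma+\gamma^{-1}(d\theta+A)^2 .
\]
Its volume is a constant multiple of $d\nu_h\,d\theta/2\pi$, which is the normalization we use. On $u\,e^{i\eta\theta}$, the operator $-\Delta_\M-\gamma\eta^2$ has the quadratic form
\[
\frac1h\sum_l\int_{V_l}|du|^2+\sum_e\int_{C_e}\Big(\frac{|u_s+i\eta abu|^2}{h+b/c_e}+\frac{h+b/c_e}{h^2}|u_\phi|^2\Big)ds\,d\phi
\]
on $L^2(\nu_h)$. The periods of $qA$ lie in $2\pi\Z$. So up to a gauge transformation this form depends only on $\eta$ modulo $q$, and there are finitely many forms to consider.

Take functions with bounded form and bounded $L^2(\nu_h)$ norm as $h\to0$. They are bounded in the fixed space $H^1(\Sigma)$, so they converge in $L^r$. The limit equals a constant $u_l$ on each $V_l$. By the Cauchy--Schwarz inequality, the tube $C_e$ contributes at least
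\[
(h+1/c_e)^{-1}\int|u(0,\phi)-e^{i\eta a}u(1,\phi)|^2\,d\phi .
\]
When $u$ is constant on each $V_l$, equality holds for the minimizing extension, which is independent of $\phi$.

By the min--max principle, the lowest twelve eigenvalues therefore converge to those of \eqref{graph}. Their joint eigenspace converges to the span of the $1_{V_l}$, and the thirteenth eigenvalue tends to infinity. The convergence is uniform on the compact set $\mathcal P$.

For $\eta=\eta_j$, project the functions $1_{V_l}e^{i\eta_j\theta}$ onto this eigenspace, and orthonormalize them by the inverse square root of their Gram matrix. This gives (a) and (b).

For (c), the limiting eigenvalues in any other mode $\eta$ are either $1+\gamma\eta^2$, or those of $1+\sigma_j+\gamma(\eta^2-\eta_j^2)$ with $\eta\equiv\eta_j\pmod q$. In the second case $|\eta|>\eta_j$ by the choice of $q$. In both cases the eigenvalues are at least $1+\frac34\gamma$.
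\end{proof}

\subsection{Step 5: The fixed point}
Let $\mathcal C$ be the set of continuous functions $\Xi$ on $\R\times\M$ which lie in the sector and satisfy
\[
\Xi(x,y)=\overline{\Xi(-x,\hat\iota y)},\qquad\sup e^{\eps|x|/4}|\Xi|\le\eps .
\]
We give it this weighted supremum norm. For $(U,\Xi,\sigma)\in\mathcal B\times\mathcal C\times\mathcal P$ put
\[
W(x)=\frac1N\sum_{j,l}U_{j,l}(\eps x)\,e^{i\xi_jx-ij^2x_l/N}e_{j,l}+\Xi(x),\qquad
f_{j,l}(\eps x)=N^2e^{-i\xi_jx+ij^2x_l/N}\la F(W(x)),e_{j,l}\ra .
\]
The functions $f_j$ are reversible. With $\vartheta=3\theta-\frac3{16}c_*x$ we have
\[
\xi_jx+\eta_j\theta-j^2x_l/N=x+\theta+\varphi_{j,l}(\eps x,\vartheta).
\]
So Lemma \ref{mfd}(b) gives $\|f_j-g_j\|\to0$ uniformly as $h,\eps\to0$. By \eqref{margin}, Lemma \ref{design} applies to $f_j$ with $\beta=\beta_j$. It gives matrices $\mu^{(j)}$ and a new family $U'\in\mathcal B$.

Let $\Theta_j=\operatorname{diag}(e^{-ij^2x_l/N})_{l\in\mathcal I}$, which is reversible. Let $\Pi^\perp$ be the projection onto the complement in Lemma \ref{mfd}(c). Define
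\begin{align*}
\sigma_j'&=\sigma_j-\Lambda_j(\sigma)+\lambda_*(w_j)+2\eps^2\Theta_j\mu^{(j)}\Theta_j^*,\\
\Xi'&=-8\Upsilon N\eps^2\,\mathbf L^{-1}\Pi^\perp F(W).
\end{align*}
Since $\lambda_*(w_j)\to1$, Lemma \ref{mfd}(b) gives $\sigma'\in\mathcal P$ for small $h$ and $\eps$. We now fix $h$.

By \eqref{fact} and Lemma \ref{mfd}(c), for small $\eps$ we have $|\ell|\gtrsim(|\xi|^2+\lambda)^2$ on the range of $\Pi^\perp$, in a fixed strip $|\im\xi|\le c$. So $\mathbf L^{-1}\Pi^\perp$ is convolution in $x$ with an operator-valued kernel. This kernel maps $L^2(\M)$ to $H^2(\M)$, is H\"older continuous in $x$, and is $O(e^{-c|x|})$. Since $H^2(\M)\subset C(\M)$, we get $|\Xi'|\lesssim\eps^2e^{-\eps|x|}$. Thus $\Xi'\in\mathcal C$ for small $\eps$. By the Arzel\`a--Ascoli theorem, $\Xi'$ ranges in a compact subset of $\mathcal C$.

The map $(U,\Xi,\sigma)\mapsto(U',\Xi',\sigma')$ is therefore a continuous self-map of a closed convex set, with precompact range. By Schauder's theorem it has a fixed point. At the fixed point,
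\[
\Theta_j^*\Lambda_j(\sigma)\Theta_j=\lambda_*(w_j)+2\eps^2\mu^{(j)} .
\]
Hence the equations $\pi_{j,\mu^{(j)}}(-i\partial_x)U_j+\Upsilon f_j=0$ are exactly the components along the $e_{j,l}$ of
\[
\mathbf LW+8\Upsilon N\eps^2F(W)=0 .
\]
The equation $\Xi=\Xi'$ is the remaining component.

Thus $Q=(8\Upsilon N\eps^2)^{1/p}W$ solves $\mathbf LQ+F(Q)=0$. It is bounded and decays exponentially, so it lies in $H^4$ by elliptic regularity. It is nonzero because $U_{j,1}(0)=1$. The corresponding solution has constant $L^4$ norm. Free $H^2$ solutions decay in $L^4$, by density and by \eqref{disp}, whose proof is valid for $d=1$. So the solution does not scatter, and Theorem \ref{main2} is proved.\qed

\section{Further remarks}\label{sec:rem}

1. \emph{Flat cylinders.} Large-data scattering remains open on $\R\times\T^n$ with a flat metric, and on $\R\times\M$ with $n\le2$. Theorem \ref{main2} shows that a proof would have to use properties of the particular cross-section. Our construction needs many free spectral parameters, and a flat torus has only a few.

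2. \emph{The size of the bounds.} The function $C(\|u_0\|_{H^2})$ in Theorem \ref{main} comes from a compactness argument and is not explicit.

3. \emph{The focusing scenario.} The defocusing sign is used throughout Sections \ref{sec:lwp}--\ref{sec:euc}. We make no claim about the focusing equation. For nonradial results on $\R^d$, see \cite{IKN}.

\end{document}
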